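\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\X}{X_{G\widehat G}}
\newcommand{\Poly}{\Xi_{G\widehat G}}

\begin{document}
\title{\Large\bf Short Proofs for Box Facets and Cut Facets\\ of Lifted Multicut Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{lifted multicut problem} asks for a cheapest partition of a graph into connected parts, where a cost can be charged for separating any two nodes, adjacent or not.
Naumann, Irmai, Zhao and Andres (2024) characterize the lower box inequalities that define facets of the associated polytopes.
We give a short, elementary proof of their theorem.
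It rests on a description of all linear equations that hold on the face of such an inequality, from which the dimension of the face follows as well.
We also shorten the proof of their second result, that recognizing facet-defining cut inequalities is \textsc{np}-hard.
\end{abstract}

\section{Introduction}

The \emph{lifted multicut problem} \citep{keuper} is a problem of clustering the nodes of a graph $G=(V,E)$.
The admissible clusterings are the \emph{decompositions} of $G$, that is, the partitions of $V$ whose parts induce connected subgraphs.
Costs are attached to the edges of $G$ and to a set $F$ of further node pairs, and a pair contributes its cost when its nodes lie in different parts.
Without further pairs, this is the multicut problem \citep{chopra}.
We work with the following formulation, in which $x_e=1$ means that the pair $e$ is separated.

\begin{definition}[\citealp{hornakova}]
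Let $G=(V,E)$ be a connected graph, let $F\subseteq\binom V2\setminus E$, and call $\widehat G=(V,E\cup F)$ an \emph{augmentation} of $G$.
Let $\X$ consist of the vectors $x\in\{0,1\}^{E\cup F}$ with
\begin{align}
x_e&\le\sum_{e'\in E_C\setminus\{e\}}x_{e'}
 &&\text{for all cycles $(V_C,E_C)$ of $G$ and all $e\in E_C$,}\\
x_{uw}&\le\sum_{e\in E_P}x_e
 &&\text{for all $uw\in F$ and all $uw$-paths $(V_P,E_P)$ of $G$,}\\
1-x_{uw}&\le\sum_{e\in\delta}(1-x_e)
 &&\text{for all $uw\in F$ and all $uw$-cuts $\delta$ of $G$.}\label{eq:cut}
\end{align}
The \emph{lifted multicut problem} is to minimize a given linear function over $\X$.
The convex hull $\Poly$ of $\X$ is the \emph{lifted multicut polytope}.
\end{definition}

\citet{naumann} determine exactly when a \emph{lower box inequality} $0\le x_{uw}$ defines a facet of $\Poly$.
Our main contribution is a simpler proof of this result (Theorem~\ref{thm:box}).
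Instead of constructing a basis for the face $x_{uw}=0$, we find all equations that hold on it.
They are the weightings of those edges of $\widehat G$ whose two nodes together separate $u$ from $w$, subject to one rule: the weights sum to zero at every node that some $uw$-path avoids.
The support of such a weighting cannot have a leaf at an avoidable node, and this accounts for the paths and cycles in the theorem.
In addition, we shorten the proof that facet-defining cut inequalities \eqref{eq:cut} are \textsc{np}-hard to recognize (Theorem~\ref{thm:cut}).

\section{Related Work}

Lifted multicuts originate in the work of \citet{keuper} on segmenting images and meshes.
\citet{hornakova} begin the study of $\Poly$.
They prove that it has full dimension, settle the lower box inequalities for $uw\in E$, and give necessary conditions for $uw\in F$.
\citet{andres23} simplify several of these proofs and find further facets.
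\citet{andres26} characterize the canonical facets of the related multi-separator polytopes, which have variables for nodes as well as for pairs.
There, the lower box inequality of a pair never defines a facet.

The closest work is that of \citet{naumann}, which contains the only earlier proof of Theorem~\ref{thm:box} known to us.
For necessity, they prove a parity lemma by applying the theorem of \citet{menger} to an auxiliary graph.
They then verify an alternating equation by constructing, for each feasible vector in the face, a bijection between two sets of edges.
For sufficiency, they construct unit vectors for three kinds of edges.
One kind requires an induction along a sequence of edge sets and a separate proof that the sequence is exhaustive.

We keep several of their ideas: the alternating equation, the use of two paths to establish parity, and the comparison of decompositions that differ in one or two nodes.
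The bijections are replaced by the identity \eqref{eq:sum}, and the three kinds of edges and the induction by the fact that a forest has leaves.
A direct rerouting argument takes the place of the auxiliary graph and Menger's theorem.
Rerouting is a classical way to prove Menger's theorem for two paths, and testing a face by its equations is the standard indirect method of polyhedral combinatorics \citep{nemhauser}.
We claim neither technique as ours.
To our knowledge, Lemma~\ref{lem:normal} and Corollary~\ref{cor:dim} are new.

\section{Preliminaries}

Throughout, $G=(V,E)$ is a finite connected graph and $\widehat G=(V,E\cup F)$ is an augmentation.
Edges are two-element sets, written $st=\{s,t\}$.
Paths and cycles are simple, and in set operations a path stands for its node set.
A set $W\subseteq V$ is \emph{connected} if it is empty or induces a connected subgraph of $G$.

Let $u,w\in V$ be distinct.
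By a \emph{$uw$-connector} we mean a connected set that contains $u$ and $w$.
A \emph{$uw$-separator} is a node set that meets every $uw$-path of $G$, or equivalently, every $uw$-connector.
A \emph{$uw$-cut-node} is a node that lies on every $uw$-path of $G$; in particular, $u$ and $w$ are $uw$-cut-nodes.
A \emph{$uw$-cut} is the set of edges of $G$ between the parts of a decomposition $\{V_1,V_2\}$ with $u\in V_1$ and $w\in V_2$.

The only fact about lifted multicuts that we take from the literature is that the formulation is correct \citep[Proposition~3]{andres23}:
A vector $x\in\{0,1\}^{E\cup F}$ belongs to $\X$ if and only if there is a decomposition of $G$ such that $x_e=0$ holds exactly for the edges $e$ contained in a part.

Disjoint connected sets $W_1,\dots,W_k$ can be completed to a decomposition by adding singletons and discarding empty sets.
We denote the resulting vector by $x^{W_1,\dots,W_k}\in\X$.
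For $a\in\mathbb R^{E\cup F}$ and $W\subseteq V$, let $a(W)$ be the sum of $a_e$ over all $e\in E\cup F$ with $e\subseteq W$.
Then
\begin{equation}\label{eq:value}
\langle a,x^{W_1,\dots,W_k}\rangle=a(V)-a(W_1)-\dots-a(W_k).
\end{equation}
For every $st\in E\cup F$ with $s,t\in W$, inclusion and exclusion gives
\begin{equation}\label{eq:ie}
a_{st}=a(W)-a(W\setminus\{s\})-a(W\setminus\{t\})+a(W\setminus\{s,t\}).
\end{equation}
We call $a$ \emph{normal} to a set $\sigma\subseteq\X$ if $\langle a,x\rangle$ has the same value for all $x\in\sigma$.
The usual test for facets reads as follows.

\begin{lemma}\label{lem:test}
Let $\langle b,x\rangle\le\beta$ with $b\ne0$ be valid for $\X$, and suppose that the set $\sigma$ of all $x\in\X$ attaining equality is non-empty.
The inequality defines a facet of $\Poly$ if and only if every vector normal to $\sigma$ is a multiple of $b$.
\end{lemma}
\begin{proof}
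The vectors normal to $\sigma$ form a linear space that contains $b$ and has dimension $|E\cup F|-\dim\operatorname{aff}\sigma$.
So it suffices to show that $\Poly$ has full dimension.
Let $a$ be normal to $\X$.
Comparing $x^W$ with $x^\emptyset$ in \eqref{eq:value} gives $a(W)=0$ for every connected set $W$.
For any $st\in E\cup F$, taking an $st$-path of $G$ as $W$ in \eqref{eq:ie} now gives $a_{st}=0$.
\end{proof}

\section{Lower Box Facets}

This section is devoted to the following characterization.

\begin{theorem}[\citealp{naumann}]\label{thm:box}
Let $G=(V,E)$ be a connected graph, $\widehat G=(V,E\cup F)$ an augmentation, and $uw\in E\cup F$.
Let $K$ be the set of $uw$-cut-nodes of $G$, and let $S$ be the set of those edges of $\widehat G$ that are $uw$-separators of $G$.
Then $0\le x_{uw}$ defines a facet of $\Poly$ if and only if the graph $(V,S)$ has both of the following properties:
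\begin{enumerate}
\item Apart from the single edge $uw$, no path joins two distinct nodes of $K$.
\item There is no cycle.
\end{enumerate}
\end{theorem}

We fix this notation, put $\sigma=\{x\in\X\mid x_{uw}=0\}$, and say \emph{connector} for $uw$-connector.
Note that $0=x^V\in\sigma$.
We first describe the vectors normal to $\sigma$, then reprove the parity lemma of \citet{naumann}, and then deduce the theorem.

\begin{lemma}\label{lem:normal}
A vector $a\in\mathbb R^{E\cup F}$ is normal to $\sigma$ if and only if
\begin{enumerate}
\item[\textup{(a)}] $a_e=0$ for every edge $e\notin S$, and
\item[\textup{(b)}] $\sum_{e\ni v}a_e=0$ for every node $v\notin K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume (a) and (b).
Let $x\in\sigma$, and let $U$ be the part of its decomposition that contains $u$ and $w$.
Being a connector, $U$ contains $K$ and meets every $e\in S$.
Hence $x_e=|e\setminus U|$ for all $e\in S$, and
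\begin{equation}\label{eq:sum}
\langle a,x\rangle=\sum_{e\in E\cup F}a_e\,|e\setminus U|=\sum_{v\notin U}\ \sum_{e\ni v}a_e=0 .
\end{equation}

Conversely, let $a$ be normal to $\sigma$.
By \eqref{eq:value}, $a(U)$ is the same for all connectors $U$.
Moreover, $a(W)=0$ for every connected set $W$ that is disjoint from some connector $U$, as we see by comparing $x^{U,W}$ with $x^U$.

For (a), let $st\notin S$.
Choose a connector $U$ that avoids $s$ and $t$, and an $st$-path $Q$ of $G$.
The set $Q$ stays connected when $s$, $t$ or both are removed.
If $Q$ meets $U$, it does so in an inner node, so for $W=U\cup Q$ all four sets in \eqref{eq:ie} are connectors.
Otherwise, for $W=Q$ all four sets are connected and disjoint from $U$.
Either way, $a(\cdot)$ takes the same value on the four sets, and thus $a_{st}=0$.

For (b), let $v\notin K$, and let $U$ be the node set of the connected component of $G-v$ that contains $u$ and $w$.
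As $G$ is connected, $U\cup\{v\}$ is also a connector.
An edge $vt$ with $t\notin U$ misses the connector $U$, so $a_{vt}=0$ by (a).
Therefore $\sum_{e\ni v}a_e=a(U\cup\{v\})-a(U)=0$.
\end{proof}

\begin{lemma}\label{lem:even}
Every cycle of $(V,S)$ that avoids $K$ has even length.
\end{lemma}
\begin{proof}
Choose $uw$-paths $P$ and $Q$ of $G$, possibly equal, with as few common nodes as possible.
It suffices to show $P\cap Q\subseteq K$.
Indeed, each edge of the cycle meets both paths, so it then has exactly one node on $P$, and the cycle alternates between $P$ and $V\setminus P$.

Suppose $v\in(P\cap Q)\setminus K$.
Deleting $v$ splits each of $P$ and $Q$ into two disjoint pieces, a \emph{head} containing $u$ and a \emph{tail} containing $w$.
As $v\notin K$, some path of $G-v$ leads from a head to a tail.
Let $R$ be a shortest such path, possibly a single node.
No inner node of $R$ lies on $P$ or $Q$.
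Say $R$ leads from the head $A$ to the tail $B$, and let $A'$ and $B'$ be the other head and the other tail (Figure~\ref{fig:reroute}).
Then
\[
A\cup R\cup B\qquad\text{and}\qquad A'\cup\{v\}\cup B'
\]
are connectors.
A node common to both is neither $v$ nor an inner node of $R$.
It therefore lies in two of the four pieces, and hence on both $P$ and $Q$.
So the two connectors contain $uw$-paths that meet only within $(P\cap Q)\setminus\{v\}$, contrary to the choice of $P$ and $Q$.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.5pt}]
\node[dot,label=left:$u$] (u) at (0,0) {};
\node[dot,label=below:$v$] (v) at (3,0) {};
\node[dot,label=right:$w$] (w) at (6,0) {};
\node[dot] (a) at (1.5,0.6) {};
\node[dot] (b) at (4.5,0.6) {};
\node[dot] (c) at (1.5,-0.6) {};
\node[dot] (d) at (4.5,-0.6) {};
\draw[very thick,green!50!black] (u) -- node[above] {$A$} (a);
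\draw[very thick,green!50!black] (a) to[bend left=20] node[above] {$R$} (b);
\draw[very thick,green!50!black] (b) -- node[above] {$B$} (w);
\draw[thick] (u) -- node[below] {$A'$} (c) -- (v) -- (d) -- node[below] {$B'$} (w);
\draw[dotted] (a) -- (v) -- (b);
\end{tikzpicture}
\caption{The two connectors in the proof of Lemma~\ref{lem:even}, in green and black.
The pieces $A$ and $B$ need not come from the same path, and pieces of different paths may intersect.}
\label{fig:reroute}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:box}]
By Lemmas~\ref{lem:test} and~\ref{lem:normal}, the inequality fails to define a facet if and only if some vector $a$ satisfies (a) and (b) and is non-zero on an edge other than $uw$.

For necessity, let $v_0,\dots,v_n$ be a path that violates Property~1 or a cycle that violates Property~2.
For a cycle, $v_0=v_n$, and we choose this node in $K$ if possible.
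Put $a_{v_jv_{j+1}}=(-1)^j$ for $0\le j<n$, and $a_e=0$ on all other edges.
This vector is non-zero on an edge other than $uw$.
It satisfies (a), and it satisfies (b) at all nodes other than $v_0$ and $v_n$.
If $v_0,v_n\in K$, nothing more is required.
Otherwise, we have a cycle that avoids $K$.
Then $n$ is even by Lemma~\ref{lem:even}, and (b) holds also at $v_0=v_n$.

For sufficiency, suppose that $a$ satisfies (a) and (b) and that $D=\{e\ne uw\mid a_e\ne0\}$ is non-empty.
By (a), $D\subseteq S$.
By (b), and as $u,w\in K$, every node of degree one in $(V,D)$ belongs to $K$.
If $(V,D)$ has a cycle, Property~2 fails.
If not, it is a forest with at least one edge, so it contains a path between two leaves, and Property~1 fails.
\end{proof}

The same lemmas determine the dimension of the face also when it is not a facet.

\begin{corollary}\label{cor:dim}
Let $k$ be the number of connected components of $(V,S)$ that avoid $K$, isolated nodes included.
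Then the face of $\Poly$ defined by $0\le x_{uw}$ has dimension
\[
|E\cup F|-|S|+|V\setminus K|-k .
\]
\end{corollary}
\begin{proof}
Regard (b) as a system of $|V\setminus K|$ equations in the unknowns $a_e$ with $e\in S$.
Its linear dependencies are the vectors $y\in\mathbb R^V$ that vanish on $K$ and satisfy $y_s+y_t=0$ for all $st\in S$.
Such a vector vanishes on each component that meets $K$.
Each other component is bipartite by Lemma~\ref{lem:even} and contributes one degree of freedom.
So the system has rank $|V\setminus K|-k$, and the vectors normal to $\sigma$ form a space of dimension $|S|-|V\setminus K|+k$.
\end{proof}

Membership in $K$ or $S$ is tested by one graph search.
Thus the dimension can be computed, and the conditions of Theorem~\ref{thm:box} decided, in polynomial time.

\section{NP-Hardness of Deciding Cut Facets}

We now turn to the second theorem of \citet{naumann}.
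The definition, the two lemmas and the plan of the proof are theirs, and our changes are smaller here.
We prove the first lemma by means of Lemma~\ref{lem:test}.
In the reduction, we interchange their clause layers and variable layers.
Each node on the side of $w$ then lies on at most one edge of the cut, which removes a case analysis.

\begin{definition}
Let $f=uw\in F$, let $\delta$ be a $uw$-cut, and let $d\in\delta$.
An \emph{$f_d$-path} is a $uw$-path of $G$ that does not contain both nodes of any edge in $\delta\setminus\{d\}$.
\end{definition}

As every $uw$-path crosses $\delta$, an $f_d$-path uses the edge $d$.

\begin{lemma}\label{lem:fd}
Let $F=\{f\}$ with $f=uw$, and let $\delta$ be a $uw$-cut.
Inequality \eqref{eq:cut} defines a facet of $\Poly$ if and only if every $d\in\delta$ has an $f_d$-path.
\end{lemma}

\begin{lemma}\label{lem:hard}
Given $G$, $F=\{f\}$ and $\delta$ as in Lemma~\ref{lem:fd}, deciding whether every $d\in\delta$ has an $f_d$-path is \textsc{np}-hard.
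\end{lemma}

\begin{theorem}[\citealp{naumann}]\label{thm:cut}
Given $G$, $\widehat G$ and one of the inequalities \eqref{eq:cut}, deciding whether it defines a facet of $\Poly$ is \textsc{np}-hard, even if $|F|=1$.
\end{theorem}

The theorem is immediate from the two lemmas, which we prove in turn.

\begin{proof}[Proof of Lemma~\ref{lem:fd}]
Let $\tau$ be the set of all $x\in\X$ that attain equality in \eqref{eq:cut}.
It contains the all-ones vector $x^\emptyset$.
If $x\in\tau$ has $x_d=0$ for some $d\in\delta$, then $x_f=0$ and $x_e=1$ for all $e\in\delta\setminus\{d\}$.
In this case, the part containing $u$ and $w$ contains an $f_d$-path.
So if $d$ has no $f_d$-path, then $x_d=1$ throughout $\tau$, and the inequality defines no facet, by Lemma~\ref{lem:test}.

Conversely, suppose that every $d\in\delta$ has an $f_d$-path, and let $a$ be normal to $\tau$.
By \eqref{eq:value}, $a(W)=0$ whenever $x^W\in\tau$.
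Taking an edge $e\in E\setminus\delta$ as $W$ gives $a_e=0$.
Taking an $f_d$-path as $W$ then gives $a_d+a_f=0$ for each $d\in\delta$.
Hence $a$ is a multiple of the coefficient vector of \eqref{eq:cut}, and Lemma~\ref{lem:test} applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hard}]
We reduce from \textsc{3-sat}, which is \textsc{np}-hard \citep{karp}.
Given a formula with variables $z_1,\dots,z_n$ and clauses $C_1,\dots,C_m$, form the disjoint layers
\[
\{u\},\ L_1,\dots,L_n,\ \{p\},\ \{q\},\ M_1,\dots,M_m,\ \{w\}.
\]
The layer $L_i$ has two \emph{variable nodes}, labeled $z_i$ and $\neg z_i$.
The layer $M_j$ has one \emph{clause node} for each literal of $C_j$, labeled by that literal.
Join any two nodes in consecutive layers.
Join each clause node by a \emph{conflict edge} to the unique variable node with the opposite label.
Finally, add a node $h$ adjacent to $p$, to $w$ and to all clause nodes.
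This defines $G$ in polynomial time, and we put $f=uw$.
The layers from $\{u\}$ to $\{p\}$ form a connected set, and so do the remaining nodes.
The resulting $uw$-cut $\delta$ consists of $pq$, $ph$ and the conflict edges.

Every $d\in\delta\setminus\{pq\}$ has an $f_d$-path.
For $d=ph$, go layer by layer from $u$ to $p$, and then to $h$ and $w$.
For a conflict edge $d=st$ with variable node $s$, go layer by layer from $u$ to $s$, and then to $t$, $h$ and $w$.
These paths qualify because the only edges of $\delta$ at $t$, $h$ or $w$ are $st$ and $ph$, and the second path avoids $p$.

It remains to show that an $f_{pq}$-path exists if and only if the formula is satisfiable.
Such a path contains $p$ and therefore avoids $h$.
As it uses no conflict edge, it visits every layer.
Choose one visited node in each $L_i$ and make its label true.
Every visited clause node then has a true label, since otherwise both nodes of its conflict edge would be visited.
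So the formula is satisfied.
Conversely, given a satisfying assignment, choose a node with a true label in each $L_i$ and each $M_j$.
Together with $u$, $p$, $q$ and $w$, these nodes form a path that avoids $h$ and carries no two opposite labels.
This is an $f_{pq}$-path.
\end{proof}

\section{Conclusion}

The equations that hold on the face $x_{uw}=0$ of a lifted multicut polytope are the weightings of two-node $uw$-separators that sum to zero at every node other than the $uw$-cut-nodes.
Together with a parity argument, this yields the characterization of lower box facets by \citet{naumann} in full, as well as the dimension of every lower box face.
The proof uses that a two-node separator always meets the part containing $u$ and $w$, so that its variable depends linearly on which nodes are in that part.
A natural next step is to look for a similar description of the faces on which several variables vanish.

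\end{document}
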